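\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,natbib}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Ind}{1\!\mathrm{l}}
\newcommand{\bX}{\bm{X}}
\newcommand{\bI}{\bm{I}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bGamma}{\bm{\Gamma}}
\newcommand{\bDelta}{\bm{\Delta}}
\newcommand{\bSigma}{\bm{\Sigma}}
\newcommand{\bOmega}{\bm{\Omega}}
\newcommand{\hS}{\widehat{\bSigma}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}

\title{A direct proof of the posterior convergence rate
for a sparse precision matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit Bayesian estimation of a $p\times p$ Gaussian precision matrix whose
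graph has at most $s$ edges, under the graphical lasso prior with point masses
at zero. Banerjee and Ghosal gave the posterior convergence rate
$\{(p+s)\log p/n\}^{1/2}$ in the Frobenius norm, using tests, metric entropy and
a comparison with the Hellinger distance. We obtain this rate from one
elementary two-sided bound on the likelihood ratio. The only result quoted in
the proof is a chi-square tail inequality. The eigenvalues are not restricted
under the prior, and a slowly growing dimension is also covered. We make
explicit the conditions that the original argument uses tacitly, and show by
examples that none of them can be omitted.
\end{abstract}

\section{Introduction}

The zeros of a Gaussian precision matrix encode conditional independence, and
assuming that there are many of them makes estimation feasible when the
dimension $p$ increases with the sample size $n$. The best known estimator is
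the graphical lasso \citep{friedman2008}. For a well-conditioned matrix whose
graph has at most $s$ edges, \citet{rothman2008} showed that an
$L_1$-penalized likelihood estimator has Frobenius error of order
$\epsilon_n=\{(p+s)\log p/n\}^{1/2}$.

On the Bayesian side, \citet{wang2012} studied the prior corresponding to the
graphical lasso penalty. \citet{bg2013}, hereafter BG, added point masses at
zero, and their main result (Theorem 3.1) is that the posterior concentrates at
the rate $\epsilon_n$; see also \citet{bg2015}. Their proof verifies the
conditions of \citet{ggv2000}. It estimates the prior mass of Kullback--Leibler
neighborhoods, constructs a sieve and bounds its entropy, invokes the tests of
Birg\'e and Le Cam, and compares the Hellinger and Frobenius distances.
\citet{sagar2021} follow the same route for a horseshoe-like prior restricted
to matrices with bounded spectrum. \citet{liu2019} and \citet{mai2024} treat
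other priors and raise the likelihood to a power smaller than one, which
changes the posterior. \citet{sarkar2023} obtain the rate for decomposable
graphs.

In this paper, we give a short proof for the prior of BG and the ordinary
posterior. Once the sample covariance matrix is entrywise close to its mean,
the likelihood ratio is exponentially small at \emph{every} sparse positive
definite matrix that is far from the truth in the Frobenius norm, however large
or ill-conditioned that matrix may be. Hence no tests, covering numbers,
truncation of entries or Hellinger distances are needed. Graphs with many
edges are dealt with by their small prior probability.

The ingredients have earlier sources. Splitting the Gaussian log-likelihood
into a linear term, controlled entrywise, and a deterministic convex term is
the method of \citet{rothman2008}. Uniform likelihood ratio bounds, derived
from bracketing entropy, were used for posterior rates by \citet{shen2001}.
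\citet{castillo2015} analyze the posterior in sparse linear regression directly
on the event that the score is small. The closest general result is that of
\citet{atchade2017} for concave log-likelihoods. He uses such an event together
with curvature bounds of the form $x^2/(1+bx)$, as we do, but proceeds through
tests and packing numbers. Removing a set of small prior mass by Fubini's
theorem is standard; see \citet{ggv2000}. Our contribution is to show that the
elementary parts of these arguments suffice for the theorem of BG.

Read with no conditions beyond those printed in it, that theorem is false. For
instance, it allows a prior that excludes all edges. We prove it under
conditions that its original proof also needs, and show that they cannot be
dropped.

Section 2 fixes the notation. Section 3 describes the prior and states the
convergence theorem, and Section 4 gives the counterexamples. The proofs are
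collected in the Appendix; that of the convergence theorem does not use
Section 4.

\section{Notations and preliminaries}

We mostly keep the notation of BG. A graph on $\{1,\ldots,p\}$ is identified
with its vector $\bGamma$ of $N=\binom p2$ edge indicators, and $\#\bGamma$ is
its number of edges. For a matrix, $\|\cdot\|_1$, $\|\cdot\|_2$ and
$\|\cdot\|_\infty$ are the entrywise norms, so that $\|\cdot\|_2$ is the
Frobenius norm, while $\|\cdot\|_{(2,2)}$ is the spectral norm. We write
$\cM^+$ for the symmetric positive definite matrices of order $p$. The class
$\mathcal{U}(\varepsilon_0,s)$ consists of the members of $\cM^+$ with at most
$s$ non-zero entries above the diagonal and all eigenvalues in
$[\varepsilon_0,\varepsilon_0^{-1}]$. It is empty unless $\varepsilon_0\le1$.

We use the inequality \citep[Example 2.11]{wainwright2019}
\begin{equation}
\label{eq:chisq}
\P(|\chi^2_n/n-1|\ge x)\le 2e^{-nx^2/8},\qquad 0<x<1.
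\end{equation}

\section{Model, prior and posterior concentration}

The data $\bX^{(n)}=(\bX_1,\ldots,\bX_n)$ are independent
$\mathrm{N}_p(\bm 0,\bSigma_0)$ vectors, with probability and expectation
denoted by $\P_0$ and $\E_0$. Let $\bOmega_0=\bSigma_0^{-1}$ have graph
$\bGamma_0$, and put $\hS=n^{-1}\sum_i\bX_i\bX_i^T$. The quantities $p$, $s$
and $\bOmega_0$ may depend on $n$. The constant $\varepsilon_0$ and the
hyperparameters $\lambda,a_1,a_2>0$ and $0<q<1/2$ are fixed.

Given $\bGamma$, let $\nu_{\bGamma}$ be the law of a symmetric matrix
$\bOmega=(\!(\omega_{ij})\!)$ with independent entries on and above the
diagonal. The diagonal entries have density $(\lambda/2)e^{-\lambda x/2}$,
$x>0$, the entries on edges have density $(\lambda/2)e^{-\lambda|x|}$, and the
others are zero. For a prior $\pi$ on graphs, the joint prior is proportional to
\begin{equation}
\label{eq:prior}
\mu(\bGamma,d\bOmega)=\pi(\bGamma)\,c_{\bGamma}\,\Ind_{\cM^+}(\bOmega)\,
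\nu_{\bGamma}(d\bOmega),
\qquad 1\le c_{\bGamma}\le 1/\nu_{\bGamma}(\cM^+).
\end{equation}
The largest value of $c_{\bGamma}$ normalizes within each graph, as in BG's
equation (3.5). The value $1$ truncates the joint law, as in their equation
(3.10). The two choices give different posteriors \citep{carter2026}, and we
cover both. In every case, $\mu$ gives mass at most $\pi(\bGamma)$ to the graph
$\bGamma$.

BG define two priors on graphs.
\begin{itemize}
\item[(P1)] Draw an integer $\bar R\ge0$ from a law satisfying
\begin{equation}
\label{eq:tail}
\P(\bar R>a_1j)\le e^{-a_2j\log j},\qquad j=1,2,\ldots.
\end{equation}
Given $\bar R$, draw independent Bernoulli$(q)$ edge indicators conditioned on
$\#\bGamma\le\bar R$.
\item[(P2)] Do the same with a non-random bound $\bar R=\bar r$. Here
$\bar r=O(p+s)$, which is what their entropy condition on $\bar r$ requires.
\end{itemize}
Their equation (3.8) writes the first prior as
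\begin{itemize}
\item[(P1$'$)] $\pi(\bGamma)\propto
q^{\#\bGamma}(1-q)^{N-\#\bGamma}\,\P(\bar R\ge\#\bGamma)$, with $\bar R$
satisfying \eqref{eq:tail}.
\end{itemize}
This formula omits a normalizing factor that depends on $\bar R$, so it defines
a different prior. The inequality $\pi(\#\bGamma>r)\le\P(\bar R>r)$, on which
their proof relies, holds for (P1) but not in general for (P1$'$). We treat all
three priors.

With $\epsilon_n=n^{-1/2}(p+s)^{1/2}(\log p)^{1/2}$, our conditions are
\begin{itemize}
\item[(A1)] $\epsilon_n\to0$;
\item[(A2)] $p\to\infty$ and $s\log n=O(n\epsilon_n^2)$;
\item[(A3)] $\P(\bar R\ge\#\bGamma_0)\ge\exp\{-O(n\epsilon_n^2)\}$.
\end{itemize}
Each is implicit in BG. Condition (A1) is a hypothesis of the general theorem
they apply. Their calculation yields the rate with $\log n$ in place of
$\log p$, so it needs $\log n=O(\log p)$, which is stronger than (A2). Their
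prior mass estimate leaves out the factor $\pi(\bGamma_0)$, which presupposes
(A3). For (P2), condition (A3) just says $\bar r\ge\#\bGamma_0$. It holds
automatically if $\bar R$ is Poisson with a fixed mean.

\begin{theorem}
\label{thm:main}
Let $\bOmega_0\in\mathcal{U}(\varepsilon_0,s)$ with $0\le s\le N$, and assume
\textup{(A1)--(A3)}. Let the prior be \eqref{eq:prior}, where $\pi$ is
\textup{(P1)}, or \textup{(P2)}, or \textup{(P1$'$)} with $a_2>a_1$. Then, for
every sufficiently large constant $M$, the posterior satisfies
\[
\E_0\,\Pi\bigl(\|\bOmega-\bOmega_0\|_2>M\epsilon_n\mid\bX^{(n)}\bigr)\to0 .
\]
\end{theorem}

The proof bounds the likelihood ratio from both sides, and applies the lower
bound to the denominator in Bayes' formula and the upper bound to the
numerator. These three steps settle the case $\log n=O(\log p)$ addressed by
the argument of BG. A fourth step extends the result to slower growth of $p$.

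\section{Role of the assumptions}

Two failures are immediate. If $\bar R\equiv0$, then \eqref{eq:tail} holds but
the posterior is supported on diagonal matrices, so (A3) cannot be dropped. If
$p=2$, $s=\bar r=0$ and $\bOmega_0=\bI_2$, then the posterior of $\omega_{11}$
is a gamma law with shape $n/2+1$ and rate $(n\widehat\sigma_{11}+\lambda)/2$.
It is asymptotically normal with variance of order $1/n$, so no interval of
length $O(n^{-1/2})$ has mass tending to one. Thus $p\to\infty$ cannot be
dropped either. The next result deals with the remaining conditions.

\begin{theorem}
\label{thm:counter}
In each of the following cases,
$\E_0\,\Pi(\|\bOmega-\bOmega_0\|_2\le M\epsilon_n\mid\bX^{(n)})\to0$ for every
constant $M$.
\begin{itemize}
\item[\textup{(i)}] The prior is \textup{(P2)}, $p=n^6$, $s=\bar r=N$ and
$\bOmega_0=\bI_p$.
\item[\textup{(ii)}] The prior is as in Theorem \ref{thm:main},
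\textup{(A3)} holds, $p\to\infty$ and
$M_n=\{s\log n/(n\epsilon_n^2)\}^{1/4}\to\infty$. The true matrix is
$\bOmega_0=\bI_p+M_n\epsilon_ns^{-1/2}\bm H$, where $\bm H$ is the adjacency
matrix of any graph with $s$ edges.
\item[\textup{(iii)}] The prior is \textup{(P1$'$)} with
$\P(\bar R\ge k)=k^{-k/8}$ for $k\ge1$, and $p=\lfloor n^{2/3}\rfloor$, $s=0$,
$\bOmega_0=\bI_p$.
\end{itemize}
\end{theorem}

Case (i) violates only (A1). Case (ii) violates only the second part of (A2).
It shows that, given the other hypotheses, this is exactly the condition under
which the rate can be stated with $\log p$ over $\mathcal{U}(\varepsilon_0,s)$,
$\varepsilon_0<1$. Case (iii) satisfies (A1)--(A3), and \eqref{eq:tail} with
$a_1=1$ and $a_2=1/8$. So the formula (P1$'$), unlike the prior (P1) that it
was meant to describe, needs some restriction on $a_2/a_1$. We do not claim
that $a_2>a_1$ is the weakest one.

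\appendix
\section{Proofs}

Throughout, $m=n\epsilon_n^2=(p+s)\log p$, $\tau=(\log p/n)^{1/2}$,
$\bDelta=\bOmega-\bOmega_0=(\!(u_{ij})\!)$ and $t=\|\bDelta\|_2$. Inequalities
are asserted for all sufficiently large $n$. Let $L=L(\bOmega)$ be the
likelihood ratio of $\bOmega$ to $\bOmega_0$. Then $\E_0L=1$ and
$\Pi(S\mid\bX^{(n)})=\int_SL\,d\mu/\int L\,d\mu$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The graph prior enters only through two bounds, checked by counting in
Lemma \ref{lem:graph} below. For some constants $C,a>0$ and $K_0\ge1$,
\begin{equation}
\label{eq:graph}
\pi(\bGamma_0)\ge e^{-Cm},\qquad
\pi(\#\bGamma=k)\le p^{-ak}\quad\text{for }k>K_0(p+s).
\end{equation}

\emph{Step 1: the likelihood ratio.}
Put $\bm W=\hS-\bSigma_0$, $\kappa=5/\varepsilon_0$ and
$\cA=\{\|\bm W\|_\infty\le\kappa\tau\}$. For $\bv\ne\bm0$, the ratio
$\bv^T\hS\bv/\bv^T\bSigma_0\bv$ has the law of $\chi^2_n/n$. Apply
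\eqref{eq:chisq} with $x=5\tau$ to the $p^2$ non-zero vectors
$\bv_\pm=\bm e_i\pm\bm e_j$, $i\le j$, where $\bm e_i$ are the coordinate
vectors. Outside an event of probability at most $2p^{2-25/8}$,
\[
4|w_{ij}|=|\bv_+^T\bm W\bv_+-\bv_-^T\bm W\bv_-|
\le5\tau(\bv_+^T\bSigma_0\bv_++\bv_-^T\bSigma_0\bv_-)\le4\kappa\tau
\]
for all $i\le j$. Hence $\P_0(\cA)\to1$.

For $\bOmega\in\cM^+$, let $d_1,\ldots,d_p>-1$ be the eigenvalues of
$\bSigma_0^{1/2}\bDelta\bSigma_0^{1/2}$. Their Euclidean norm $y$ satisfies
$\varepsilon_0t\le y\le t/\varepsilon_0$, and
\[
-\frac2n\log L-\tr(\bm W\bDelta)=\sum_{i=1}^p\{d_i-\log(1+d_i)\}
=\sum_{i=1}^pd_i^2\int_0^1\frac{z\,dz}{1+zd_i}.
\]
Since $|d_i|\le y$, the right side is at least
$y^2/\{2(1+y)\}\ge\min(y^2,y)/4$, and it is at most $y^2$ if $y\le1/2$. Also
$|\tr(\bm W\bDelta)|\le\|\bm W\|_\infty\|\bDelta\|_1$. Therefore, on $\cA$,
\begin{align}
\frac2n\log L&\le\kappa\tau\|\bDelta\|_1-\frac{\varepsilon_0^2}{4}\,t\min(t,1)
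&&\text{for all }\bOmega\in\cM^+,\label{eq:upper}\\
\frac2n\log L&\ge-\kappa\tau\|\bDelta\|_1-t^2/\varepsilon_0^2
&&\text{if }t\le\varepsilon_0/2.\label{eq:lower}
\end{align}
Note that $t\le\varepsilon_0/2$ itself implies $\bOmega\in\cM^+$.

\emph{Step 2: the denominator.}
Consider the box where $\bGamma=\bGamma_0$ and $\|\bDelta\|_\infty\le\tau$.
There $\bDelta$ has at most $2(p+s)$ non-zero entries, so both $t^2$ and
$\tau\|\bDelta\|_1$ are at most $2\epsilon_n^2\to0$. Thus the box lies in
$\cM^+$, and \eqref{eq:lower} gives $L\ge e^{-O(m)}$ on it. As
$\|\bOmega_0\|_\infty\le1/\varepsilon_0$, each of the at most $p+s$ free entries
falls in its interval with $\nu_{\bGamma_0}$-probability at least
$\lambda e^{-2\lambda/\varepsilon_0}\tau\ge n^{-1/2}$. By \eqref{eq:graph} and
(A2), there is a constant $C_1$ such that, on $\cA$,
\begin{equation}
\label{eq:denominator}
\int L\,d\mu\ge\pi(\bGamma_0)\,n^{-(p+s)/2}e^{-O(m)}\ge n^{-p/2}e^{-C_1m}.
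\end{equation}

\emph{Step 3: the numerator.}
Take constants $K\ge K_0$ and $M\ge4\varepsilon_0^{-2}(2\kappa\sqrt K+4)$. Put
$S=\{t>M\epsilon_n\}$ and $J=\E_0(\Ind_{\cA}\int_SL\,d\mu)$. By
\eqref{eq:denominator},
\begin{equation}
\label{eq:bayes}
\E_0\,\Pi(S\mid\bX^{(n)})\le\P_0(\cA^c)+n^{p/2}e^{C_1m}J.
\end{equation}
If $\#\bGamma\le K(p+s)$, then $\bDelta$ has at most $4K(p+s)$ non-zero entries,
so $\tau\|\bDelta\|_1\le2\sqrt K\epsilon_nt$ by the Cauchy--Schwarz inequality.
On $S$ we also have $\min(t,1)\ge M\epsilon_n$, by (A1). For this part of $S$,
\eqref{eq:upper} therefore gives, on $\cA$,
\begin{equation}
\label{eq:small}
L\le e^{-2n\epsilon_nt}\le e^{-2Mm}.
\end{equation}
For the larger graphs we use $\E_0L=1$, Fubini's theorem and \eqref{eq:graph}.
Together,
\[
J\le e^{-2Mm}+\sum_{k>K(p+s)}p^{-ak}\le e^{-2Mm}+2e^{-aKm}.
\]
If $\log n=O(\log p)$, then $n^{p/2}=e^{O(m)}$. Choosing first $K$ and then $M$
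large makes \eqref{eq:bayes} tend to zero, which completes the proof in this
case.

\emph{Step 4: slowly growing dimension.}
Step 3 covers the indices with $n\le p^4$. For $n>p^4$, we cancel the factor
$n^{p/2}$ in \eqref{eq:bayes} by integrating over the diagonal. Put
$\eta=p^2/\sqrt n<1$. Since $\|\bDelta\|_1\le pt$ and
$\epsilon_n\le p\tau=o(\eta)$, \eqref{eq:upper} shows that \eqref{eq:small}
also holds for every graph when $t>\eta$. As
$n\epsilon_nt\ge\sqrt{np}\,t\ge\sqrt n\sum_i|u_{ii}|$, the bound
\eqref{eq:small} implies
\[
L\le e^{-Mm}\prod_{i=1}^pe^{-\sqrt n|u_{ii}|}.
\]
Under $\nu_{\bGamma}$ the diagonal entries are independent, with densities at
most $\lambda/2$. So the integral of this product and the probability
$\nu_{\bGamma}(t\le\eta)$ are both at most $(\lambda\eta)^p\le n^{-p/2}e^{3m}$.
We now apply Fubini's theorem only where $\#\bGamma>K(p+s)$ and $t\le\eta$.
With Lemma \ref{lem:pd} below, this gives
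\begin{align*}
n^{p/2}J&\le e^{3m}\Bigl\{e^{-Mm}\sum_{\bGamma}\pi(\bGamma)c_{\bGamma}
+\sum_{k>K(p+s)}2^kp^{-ak}\Bigr\}\\
&\le e^{(4-M)m}+2e^{(3-aK/2)m}.
\end{align*}
Again \eqref{eq:bayes} tends to zero for large $K$ and $M$.
\end{proof}

It remains to check the two facts about the prior used above. The second was
needed only in Step 4.

\begin{lemma}
\label{lem:graph}
If $p\to\infty$ and \textup{(A3)} holds, then each graph prior in
Theorem \ref{thm:main} satisfies \eqref{eq:graph}.
\end{lemma}

\begin{proof}
Fix $0<b<a_2/a_1$. Taking $j=\lceil k/a_1\rceil-1$ in \eqref{eq:tail} gives
\begin{equation}
\label{eq:Rtail}
\P(\bar R\ge k)\le p^{-bk}\quad\text{for }k>K_0(p+s),
\end{equation}
with $K_0=2$. Under (P2), this holds trivially for a large enough $K_0$. Put
$\rho=q/(1-q)<1$, and note that at most $p^{2r}$ graphs have $r$ or fewer edges.

Under (P1) or (P2) we have $\#\bGamma\le\bar R$, so \eqref{eq:Rtail} gives the
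second bound in \eqref{eq:graph}. By \eqref{eq:Rtail} and (A3), the event
$\#\bGamma_0\le\bar R\le K_1(p+s)$ has probability at least $e^{-O(m)}$ for a
large constant $K_1$. Given any such value of $\bar R$, the graph $\bGamma_0$
has probability at least $\rho^sp^{-2K_1(p+s)}$. This gives the first bound.

Under (P1$'$), take $b>1$. The prior is proportional to the weights
$\rho^{\#\bGamma}\P(\bar R\ge\#\bGamma)\le1$. For $k>2(p+s)$, there are at most
$(eN/k)^k\le p^k$ graphs with $k$ edges, and their total weight is at most
$p^{-(b-1)k}$. Hence the sum of all weights lies between $1$, the weight of the
empty graph, and $p^{4(p+s)}+1$. Both bounds follow, the first by (A3).
\end{proof}

\begin{lemma}
\label{lem:pd}
We have $c_{\bGamma}\le2^{\#\bGamma}$. If $p\to\infty$ and \eqref{eq:graph}
holds, then $\sum_{\bGamma}\pi(\bGamma)c_{\bGamma}\le e^m$.
\end{lemma}

\begin{proof}
As in \citet{carter2026}, we bound $\nu_{\bGamma}(\cM^+)$ from below by the
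probability of strict diagonal dominance. Given the off-diagonal entries, this
probability is $\prod_{i<j}e^{-\lambda|\omega_{ij}|}$, which has mean
$2^{-\#\bGamma}$. The sum is therefore at most
$2^{K_0(p+s)}+\sum_{k\ge1}(2p^{-a})^k\le e^m$.
\end{proof}

We turn to the counterexamples.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $B=\{t\le M\epsilon_n\}$. Step 1 above needs only $p\to\infty$ and
$\tau\to0$, so it applies in all three cases. If $\int L\,d\mu\ge D_n$ on $\cA$
for a non-random $D_n$, then Fubini's theorem gives
\[
\E_0\,\Pi(B\mid\bX^{(n)})\le\P_0(\cA^c)+\mu(B)/D_n .
\]
This is the usual way of bounding posterior rates from below
\citep{castillo2008}. We show that $\mu(B)/D_n\to0$.

(i) Let $\bm U$ be the off-diagonal part of $\bOmega$. Under $\nu_{\bGamma}$,
the terms of $\tr(\bm U^4)$ with four distinct indices have mean zero, so
$\E\,\tr(\bm U^4)=O(p^3)$ uniformly in $\bGamma$. By Markov's inequality,
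$\|\bm U\|_{(2,2)}\le p^{4/5}$ with probability at least $1/2$. Let $T$ be the
set where this holds and all $\omega_{ii}\in[2p^{4/5},3p^{4/5}]$. Then
$\nu_{\bGamma}(T)\ge e^{-O(p^{9/5})}$, and on $T$ the eigenvalues of $\bOmega$
lie in $[1,4p^{4/5}]$. In particular, $c_{\bGamma}\le e^{o(p^2)}$ uniformly in
$\bGamma$. On $\cA$ we have $\tr(\hS)\le2p$, so for $\bOmega\in T$,
\[
\log L\ge-\frac n2\tr(\hS\bOmega)\ge-4np^{9/5}=-o(p^2).
\]
Thus we may take $D_n=e^{-o(p^2)}$. Under
$\sum_{\bGamma}\pi(\bGamma)\nu_{\bGamma}$, the entries above the diagonal are
independent with a fixed common law, for which
$\theta=\E\exp(-\omega_{12}^2)<1$. Markov's inequality gives
$\mu(B)\le e^{o(p^2)}\exp(M^2\epsilon_n^2)\,\theta^N$. Since
$\epsilon_n^2\le p^2\tau^2=o(p^2)$, the claim follows.

(ii) As $m\ge s\log p$, we have $\log p=o(\log n)$, and hence
$M_n^2\epsilon_n^2\le s\log n/n\to0$. So (A1) holds and
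$\bOmega_0\in\mathcal{U}(\varepsilon_0,s)$ for any fixed $\varepsilon_0<1$. A
graph that misses at least half of the true edges forces $t\ge M_n\epsilon_n$,
so $\#\bGamma\ge s/2$ on $B$. Also, $B$ confines each free entry to an interval
of probability at most $\lambda M\epsilon_n<1$. By Lemma \ref{lem:pd} and
$\sqrt n\epsilon_n\le p^2$,
\[
\mu(B)\le e^m(\lambda M\epsilon_n)^{p+s/2}\le n^{-p/2-s/4}e^{O(m)}.
\]
For the denominator, use the empty graph, whose prior probability is at least
$\pi(\bGamma_0)$ because $q<1/2$, and the box
$\|\bOmega-\bI_p\|_\infty\le\tau$. There $t\le3M_n\epsilon_n$ and
$\tau\|\bDelta\|_1\le\sqrt2\epsilon_nt$. As in Step 2, we may take
$D_n=n^{-p/2}e^{-O(M_n^2m)}$. Since $M_n^2m=o(s\log n)$, the claim follows.

(iii) Rescaling $\mu$ does not affect the posterior, so we replace
$\pi(\bGamma)$ by the weight $\rho^kk^{-k/8}$, where $k=\#\bGamma$,
$\rho=q/(1-q)$ and $0^0=1$. On $B$, the $k$ edge entries lie in an $L_1$-ball
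of radius $\sqrt kM\epsilon_n$, which has volume $(2\sqrt kM\epsilon_n)^k/k!$.
So $\nu_{\bGamma}(B)\le(e\lambda M\epsilon_n/\sqrt k)^k$. Put
$x=(e^2\lambda Mp^2\epsilon_n)^{8/13}=p^{14/13+o(1)}$. Using
$\binom Nk\le\{ep^2/(2k)\}^k$, $c_{\bGamma}\le2^k$ and $(x/k)^k\le e^{x/e}$, we
get
\[
\mu(B)\le1+\sum_{k=1}^N(x/k)^{13k/8}\le p^2e^x .
\]
For the denominator, use all graphs with $k=\lfloor p^{11/10}\rfloor$ edges, of
which there are at least $(N/k)^k=p^{9k/10+o(k)}$. For each of them, the box
$\|\bDelta\|_\infty\le n^{-1/2}$ has $\nu_{\bGamma}$-probability
$p^{-3k/4+o(k)}$. On this box $t^2\le3k/n\to0$ and
$n\tau\|\bDelta\|_1\le3k\sqrt{\log p}$, so $L\ge p^{-o(k)}$ by
\eqref{eq:lower}. Each graph has weight $p^{-11k/80+o(k)}$, so we may take
\[
D_n=p^{(9/10-3/4-11/80)k+o(k)}=p^{k/80+o(k)}\ge e^k .
\]
Since $11/10>14/13$, the claim follows.
\end{proof}

\end{document}
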